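\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ev}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\LIM}{LIM}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Stability with uncountable boundary spectrum]{Stable operator semigroups with uncountable boundary spectrum}
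\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Arendt-Batty-Lyubich-V\~u theorem says that a bounded $C_0$-semigroup without imaginary residual spectrum is strongly stable if its boundary spectrum is countable. We show that on several classical Banach spaces countability can be greatly relaxed, with no compensating hypothesis. On $c_0$ it suffices that the boundary spectrum be nowhere dense, and this is optimal. On $\ell^p$, $2<p<\infty$, it suffices that it be a set of uniqueness. A one-sided variant holds for $1<p<2$, so that the ternary Cantor set is allowed on $\ell^p$, $1\leq p<\infty$, exactly when $p\neq1,2$. For contraction semigroups on any space $C_0(\Omega)$, one regular point on the imaginary axis is enough. In terms of the local pseudofunction spectrum, all these conditions characterize strong stability.
\end{abstract}

\maketitle

\section{Introduction}

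A $C_0$-semigroup $\T=(T(t))_{t\geq0}$ on a complex Banach space $X$ is \emph{strongly stable} if $\|T(t)x\|\to0$ as $t\to\infty$ for all $x\in X$. A basic problem of stability theory is to recognize this property from the spectrum of the generator $A$; see \cite{ABHN,CT,Eisner}. Let $\sigma_R(A)$ be the set of those $\lambda$ for which $\lambda-A$ has non-dense range. The condition
\begin{equation}\label{eq:R}
\sigma_R(A)\cap i\R=\varnothing
\end{equation}
is necessary for strong stability. The theorem of Arendt and Batty \cite{AB} and Lyubich and V\~u \cite{LV} gives a converse when the boundary spectrum is very small.

\begin{theorem}[ABLV theorem]\label{t:ABLV}
A bounded $C_0$-semigroup satisfying \eqref{eq:R} is strongly stable if $\sigma(A)\cap i\R$ is countable.
\end{theorem}

Countability is usually regarded as the natural limit of this theorem. Every uncountable closed set $E\subseteq\R$ carries a continuous measure $\mu$, and multiplication by $e^{it\xi}$ on $L^2(\mu)$ is a unitary group with $\sigma(A)\subseteq iE$ that satisfies \eqref{eq:R}; see \cite[Example 2.5(a)]{AB}. Criteria that allow uncountable spectrum have accordingly asked for more than \eqref{eq:R}. The theorem of Sz.-Nagy and Foia\c{s} \cite{SNF} on Hilbert space contractions with null boundary spectrum assumes that there is no unitary part. The criteria of Batty, Borichev, Chill, and Tomilov \cite{BaCT,BoCT} restrict the growth of local resolvents, or require that an intersection of ranges be dense.

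Recently, Callewaert, Neyt, and Vindas \cite{CNV} introduced the local pseudofunction spectrum $\sigma_{PF}(A)$, a closed subset of $\sigma(A)\cap i\R$, and showed that a bounded semigroup is strongly stable exactly when this set is empty. They also proved that it is enough for $\sigma_{PF}(A)$ to be countable if \eqref{eq:R} holds, or to be null if the intersection of the ranges of $\lambda-A$ over each bounded part of $\sigma_{PF}(A)$ is dense.

The purpose of this article is to show that the need for such compensation depends on the space. On many classical spaces, \eqref{eq:R} alone handles large uncountable spectra. Our first main result settles the matter for $c_0$.

\begin{theorem}\label{t:c0}
Let $\T$ be a bounded $C_0$-semigroup on a space isomorphic to $c_0$. The following statements are equivalent:
\begin{itemize}
\item[$(a)$] $\T$ is strongly stable;
\item[$(b)$] $\sigma_{PF}(A)$ is nowhere dense in $i\R$ and \eqref{eq:R} holds.
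\end{itemize}
\end{theorem}

In particular, Theorem \ref{t:ABLV} holds on $c_0$ with ``nowhere dense'' in place of ``countable''. The boundary spectrum may thus have positive measure.

On $\ell^p$ the relevant notion is arithmetic. A closed set $E\subseteq\R$ is a \emph{set of uniqueness} if no non-zero $u\in C_0(\R)$ has $\supp\widehat u\subseteq E$. We call it a \emph{set of one-sided uniqueness} if the same holds for all bounded continuous $u$ with $u(t)\to0$ as $t\to+\infty$. Both classes contain the countable closed sets, the ternary Cantor set, and all Cantor sets with constant ratio of dissection $1/\theta$, where $\theta>2$ is a Pisot number (Subsection \ref{ss:thin}). We write $\sigma_{PF}(A,x)$ for the local pseudofunction spectrum at a vector $x$.

\begin{theorem}\label{t:lp}
Let $\T$ be a bounded $C_0$-semigroup on a space isomorphic to a closed subspace of $\ell^p$, $2<p<\infty$.
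\begin{itemize}
\item[$(i)$] $\T$ is strongly stable if and only if $-i\sigma_{PF}(A)$ is a set of uniqueness and \eqref{eq:R} holds.
\item[$(ii)$] If $-i\sigma_{PF}(A,x)$ is a set of uniqueness, then the orbit of $x$ is relatively compact.
\end{itemize}
Both statements hold on spaces isomorphic to quotients of $\ell^p$, $1<p<2$, with ``one-sided uniqueness'' in place of ``uniqueness''.
\end{theorem}

Behind this theorem lies a phenomenon that is absent in Hilbert space: on $\ell^p$, weak mixing implies mixing. For groups it reads as follows.

\begin{corollary}\label{c:groups}
Let $1<p<\infty$, $p\neq2$. If the generator of a bounded $C_0$-group on $\ell^p$ has no eigenvalues, then $T(t)\to0$ in the weak operator topology as $|t|\to\infty$.
\end{corollary}

These results assume neither contractivity nor positivity, and they depend only on the isomorphism class of the space. They therefore apply to the little H\"older spaces $h^\alpha[0,1]$, $0<\alpha<1$, which are isomorphic to $c_0$ \cite{Ci}, and to the Besov spaces $B^s_{p,p}(\R^d)$, which are isomorphic to $\ell^p$ \cite{Meyer}. Our method also gives two criteria on arbitrary spaces of continuous functions.

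\begin{theorem}\label{t:C0}
Let $\T$ be a bounded $C_0$-semigroup on $C_0(\Omega)$, where $\Omega$ is a locally compact Hausdorff space.
\begin{itemize}
\item[$(i)$] $\T$ is strongly stable if and only if $\sigma_{PF}(A)$ is nowhere dense in $i\R$ and $T(t)\to0$ in the weak operator topology.
\item[$(ii)$] If $\T$ is contractive, it is strongly stable if and only if $\sigma_{PF}(A)\neq i\R$ and \eqref{eq:R} holds.
\end{itemize}
\end{theorem}

The translation group on $C_0(\R)$ shows that the spectral hypothesis in $(ii)$ cannot be omitted. To discuss the sharpness of the other results, call a closed set $E\subseteq\R$ \emph{admissible for $X$} if every bounded $C_0$-semigroup on $X$ that satisfies \eqref{eq:R} and $\sigma(A)\cap i\R\subseteq iE$ is strongly stable.

\begin{theorem}\label{t:sharp}
Let $E\subseteq\R$ be closed.
\begin{itemize}
\item[$(i)$] $E$ is admissible for $c_0$ if and only if it is nowhere dense.
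\item[$(ii)$] If $X$ contains a complemented copy of $\ell^1$ or $\ell^2$, then $E$ is admissible for $X$ if and only if it is countable.
\item[$(iii)$] Let $X$ be a closed subspace of $L^p(0,1)$, $2<p<\infty$. If $X$ contains a copy of $\ell^2$, only countable sets are admissible for $X$. Otherwise, all closed sets of uniqueness are admissible.
\end{itemize}
\end{theorem}

Example \ref{ex:Salem} shows that sets of uniqueness cannot be replaced by null sets in Theorem \ref{t:lp}. We do not determine the exact class of admissible sets for $\ell^p$ with $p\neq1,2$, nor for $C[0,1]$.

The geometry of the space has entered stability theory before. In \cite{BoCT}, the Fourier type fixes the exponents in resolvent and range conditions. Gl\"uck \cite{Gluck} used the shape of the unit ball of real non-Hilbert spaces to restrict the imaginary spectrum of contraction semigroups. See also \cite{McT} for the rigidity of Boolean algebras of projections on $\mathcal L_\infty$-spaces. We are not aware of an earlier result that weakens countability in Theorem \ref{t:ABLV} for all bounded semigroups on a classical space.

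Section \ref{s:prelim} collects preliminary material. Section \ref{s:lp} treats $\ell^p$ by means of the limit isometric group, a device going back to \cite{LV}. In Section \ref{s:C0} we represent complete trajectories by measures and prove Theorem \ref{t:C0}. This reduces Theorem \ref{t:c0} to a statement on recurrent vectors, which is proved in Section \ref{s:c0}. Section \ref{s:ex} contains the examples.

\section{Complete trajectories and thin sets}\label{s:prelim}

Throughout, $\T$ is a bounded $C_0$-semigroup, $M=\sup_{t\geq0}\|T(t)\|$, and $S(t)=T(t)^*$. Duality pairings are bilinear, and $\widehat\varphi(t)=\int e^{-it\xi}\varphi(\xi)\dd\xi$. We fix a free ultrafilter $\mathcal U$ on $\N$.

Note that $i\xi\in\sigma_R(A)$ if and only if some $z\in X^*\setminus\{0\}$ satisfies $S(t)z=e^{i\xi t}z$ for $t\geq0$. By the mean ergodic theorem \cite[Section 4.3]{ABHN}, \eqref{eq:R} holds if and only if $\alpha R(\alpha+i\xi,A)\to0$ strongly as $\alpha\to0^+$, for each $\xi\in\R$. Hence \eqref{eq:R} passes to closed invariant subspaces. On reflexive spaces it is equivalent to the absence of imaginary eigenvalues of $A$, and it passes to the adjoint semigroup.

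\subsection{Complete trajectories}
Following \cite{CNV}, $\sigma_{PF}(A,x)$ is the smallest closed set $iE\subseteq i\R$ such that
\begin{equation}\label{eq:PF}
\lim_{t\to\infty}\Big\|\int_0^\infty\widehat\varphi(s-t)T(s)x\dd s\Big\|=0,\qquad\varphi\in\D(\R\setminus E).
\end{equation}
The set $\sigma_{PF}(A)=\bigcup_x\sigma_{PF}(A,x)$ is a closed subset of $\sigma(A)\cap i\R$. It is empty if $\T$ is strongly stable, so only sufficiency needs proof in our characterizations.

By a \emph{trajectory} we mean a bounded function $F:\R\to X^*$ with $F(t+h)=S(h)F(t)$ for $t\in\R$ and $h\geq0$. Trajectories are weak$^*$ continuous. We put $\|F\|=\sup_t\|F(t)\|$ and $F_t=F(t+\cdot)$. For $f\in L^1(\R)$, the weak$^*$ integral $F^f=\int f(t)F_t\dd t$ is again a trajectory. Part $(i)$ of the next lemma is well known; see \cite{BaCT,CT}.

\begin{lemma}\label{l:traj}
Let $x\in X$.
\begin{itemize}
\item[$(i)$] If $\|T(t)x\|\not\to0$, there is a trajectory $F$ with $\ev{F(0)}{x}\neq0$.
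\item[$(ii)$] If $F$ is a trajectory and $u(t)=\ev{F(t)}{x}$, then $i\supp\widehat u\subseteq\sigma_{PF}(A,x)$. In particular, if $E$ is closed and $\sigma_{PF}(A)\subseteq iE$, then $F^{\widehat\varphi}=0$ for all $\varphi\in\D(\R\setminus E)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Boundedness gives $\inf_t\|T(t)x\|>0$. Take unit functionals $z_n$ norming $T(n)x$, and let $F(t)$ be the weak$^*$ limit of $S(n+t)z_n$ along $\mathcal U$.

$(ii)$ For $\varphi$ as in \eqref{eq:PF},
\[
\int_{\R}\widehat\varphi(s)u(s)\dd s=\lim_{t\to\infty}\Big\langle F(-t),\int_0^\infty\widehat\varphi(s-t)T(s)x\dd s\Big\rangle=0.
\]
Applying this to all translates of $F$ gives the last assertion.
\end{proof}

A vector $y$ is \emph{recurrent} for a semigroup $V$ if $\liminf_{t\to\infty}\|V(t)y-y\|=0$. We shall produce eigenvectors by the following form of Weil's lemma \cite[Theorem 9.1]{HR}.

\begin{lemma}\label{l:Weil}
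Let $V$ be an isometric $C_0$-group and let $y\neq0$ be recurrent. Suppose that $B=\{V(t)y\mid t\in\R,\ \|V(t)y-y\|<\varepsilon\}$ is relatively compact for some $\varepsilon>0$. Then $V$ has an eigenvector.
\end{lemma}

\begin{proof}
By recurrence, each of the sets $\{V(\pm t)y\mid t\geq1\}$ is dense in the orbit. Choose $\tau_1,\dots,\tau_k\geq1$ such that the open $\varepsilon$-balls about the points $V(-\tau_j)y$ cover $B$, and put $L=\max\tau_j$. Given $r\in\R$, there is $t\geq0$ with $V(r-t)y\in B$. If $t>L$, some $t-\tau_j$ has the same property. Repeating this, we reach $t\in[0,L]$. Hence the orbit lies in $\bigcup_{0\leq t\leq L}V(t)B$, which is relatively compact. So $t\mapsto V(t)y$ is almost periodic, and any of its non-zero Bohr coefficients is an eigenvector.
\end{proof}

\subsection{Sets of one-sided uniqueness}\label{ss:thin}
A closed set $E$ is of Piatetski-Shapiro's \emph{type $H^{(n)}$} if there are vectors $v_k\in\R^n$ and a non-empty open set $\Delta\subseteq(\R/2\pi\Z)^n$ such that $|m\cdot v_k|\to\infty$ for all $m\in\Z^n\setminus\{0\}$, and $\xi v_k\notin\Delta$ for all $\xi\in E$ and all $k$. For the ternary set take $n=1$ and $v_k=2\pi3^k$. By the theorem of Salem and Zygmund \cite[Chapter VI]{SalemBook}, the Cantor set of ratio $1/\theta<1/2$ is a set of uniqueness exactly when $\theta$ is a Pisot number, and it is then a finite union of sets of type $H^{(n)}$. The next lemma therefore justifies the examples in the Introduction.

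\begin{lemma}
A closed set that is a countable union of closed sets, each of some type $H^{(n)}$, is a set of one-sided uniqueness.
\end{lemma}

\begin{proof}
Suppose that $u\neq0$ is bounded and continuous, vanishes at $+\infty$, and has $\supp\widehat u$ in such a set. By Baire's theorem, after multiplying $\widehat u$ by a test function we may assume that $\supp\widehat u$ lies in one set of type $H^{(n)}$. Fix $t$ with $u(t)\neq0$. If $g$ is smooth and supported in $\Delta$, then $g(\xi v_k)\widehat u(\xi)=0$, so $\sum_m\widehat g(m)u(t+m\cdot v_k)=0$.

Pass to a subsequence along which $w(m)=\lim_ku(t+m\cdot v_k)$ exists for all $m$, and $m\cdot v_k$ tends to $+\infty$ or $-\infty$ for $m\neq0$. These signs define a total order on $\Z^n$, and $w(m)=0$ for $m>0$. The distribution $\sum w(m)e^{-im\cdot\theta}$ vanishes on $\Delta$. Mollifying it gives a smooth function $h$ that has spectrum in $\{m\geq0\}$, has mean $u(t)$, and vanishes on an open set. This contradicts Jensen's inequality $|\int h|\leq\exp\int\log|h|$ for such functions \cite[Theorem 8.4.1]{Rudin}.
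\end{proof}

\section{Semigroups on $\ell^p$}\label{s:lp}

The main result of this section involves no assumption on the size of the spectrum.

\begin{theorem}\label{t:mixing}
Let $X$ be a closed subspace of $\ell^p$, $2<p<\infty$, and assume \eqref{eq:R}. Then every trajectory tends weakly to zero as $|t|\to\infty$.
\end{theorem}

\subsection{The limit group}
Let $X$ be as in the theorem. Let $Y_0$ be the vector space of germs at $+\infty$ of the functions $y(t)=T(t-r)x$, where $x\in X$ and $r\in\R$. Write $y_k(t)$ for the coordinates of $y(t)$ in $\ell^p$. With $\LIM g=\lim_{n\to\mathcal U}n^{-1}\int_n^{2n}g$, set
\[
[y',y]=\LIM\sum_ky'_k\,\overline{y_k}\,|y_k|^{p-2},\qquad \|y\|_Y=[y,y]^{1/p}.
\]
Let $Y$ be the completion of $Y_0$ modulo null vectors. It is separable and inherits Clarkson's inequality, so it is reflexive. By H\"older's inequality, $[\cdot,\cdot]$ extends continuously to $Y\times Y$. It is linear in the first variable, and $|[y',y]|\leq\|y'\|_Y\|y\|_Y^{p-1}$.

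Translation, $V(h)y=y(h+\cdot)$, defines a $C_0$-group on $Y$ that preserves $[\cdot,\cdot]$. The bounded map $\pi:X\to Y$, $\pi x=T(\cdot)x$, satisfies $\pi T(h)=V(h)\pi$. For $y\in Y_0$ we have $V(t)y=\pi(y(t))$ for large $t$, and
\begin{equation}\label{eq:germ}
\limsup_{t\to\infty}\|y(t)\|\leq M\liminf_{t\to\infty}\|y(t)\|\leq M\|y\|_Y .
\end{equation}

The first lemma combines Pitt's compactness argument with an estimate of Brezis-Lieb type.

\begin{lemma}\label{l:disjoint}
If $d_j\to0$ weakly in $X$, then, for all $y,y'\in Y$,
\[
\|y+\pi d_j\|_Y^p-\|\pi d_j\|_Y^p\to\|y\|_Y^p\qquad\text{and}\qquad[y',y+\pi d_j]\to[y',y].
\]
\end{lemma}

\begin{proof}
We may assume $y,y'\in Y_0$. Put $w_k=|y_k|+|y_k'|$. By H\"older's inequality,
\[
H(d)=\Big(\LIM\sum_kw_k^{p-2}|(\pi d)_k|^2\Big)^{1/2}
\]
is a continuous Hilbertian seminorm on $X$. We claim that $H(d_j)\to0$. Otherwise a gliding hump argument gives a subsequence with $H(d_j)\geq c>0$ and $\|\sum_{j\leq n}\pm d_j\|=O(n^{1/p})$, uniformly in the signs. Averaging $H^2$ over the signs gives $c^2n=O(n^{2/p})$, which is false.

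For complex numbers $a,a',b$ and $w=|a|+|a'|$, both
\[
\big||a+b|^p-|a|^p-|b|^p\big|\qquad\text{and}\qquad|a'|\,\big||a+b|^{p-2}(a+b)-|a|^{p-2}a\big|
\]
are at most a constant times $w^{p-1}|b|+w|b|^{p-1}$. For each $\varepsilon>0$, this last expression is at most $\varepsilon(w^p+|b|^p)+C_\varepsilon w^{p-2}|b|^2$. Sum over the coordinates, apply $\LIM$, and let first $j\to\infty$ and then $\varepsilon\to0$.
\end{proof}

Let $\mathcal V$ be the closure of $V(\R)$ in the weak operator topology, in which all operator limits in this section are taken. It is a compact metrizable commutative semigroup of contractions, with separately continuous multiplication. The limits of sequences $V(t_n)$ with $t_n\to+\infty$ form a closed ideal $\mathcal V_\infty$ of $\mathcal V$.

\begin{lemma}\label{l:limits}
Let $V(t_n)\to B$ with $t_n\to+\infty$, and let $y,y'\in Y$.
\begin{itemize}
\item[$(i)$] $B=\pi J$ for some bounded operator $J:Y\to X$.
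\item[$(ii)$] $\|y'+V(t_n)y\|_Y^p\to\|y'+By\|_Y^p+\|y\|_Y^p-\|By\|_Y^p$. In particular, if $\|By\|_Y=\|y\|_Y$, then $V(t_n)y\to By$ in norm.
\item[$(iii)$] If also $V(-t_n)\to B'$, then $[B'y',y]=[y',By]$.
\item[$(iv)$] If $B^2=B$, then $\|y\|_Y^p=\|By\|_Y^p+\|y-By\|_Y^p$.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to argue along subsequences, so we may assume that $T(t_n-k)$ converges for each $k\in\N$. For $y\in Y_0$, the sequence $y(t_n)$ then has a weak limit $Jy\in X$, and $J$ is bounded by \eqref{eq:germ}. For large $n$ we have $V(t_n)y=\pi Jy+\pi d_n$, where $d_n=y(t_n)-Jy$ is weakly null. This gives $(i)$.

Lemma \ref{l:disjoint} gives $\|\pi d_n\|_Y^p\to\|y\|_Y^p-\|By\|_Y^p$ and then $(ii)$. It also gives $[V(-t_n)y',y]=[y',V(t_n)y]\to[y',By]$, which is $(iii)$. Both statements extend to $y\in Y$ by density.

If $B^2=B$, then $V(t_n)By\to By$ in norm. Thus $\|y\|_Y=\lim_n\|By+V(t_n)(y-By)\|_Y$, and $(iv)$ follows from $(ii)$.
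\end{proof}

\subsection{Weak mixing implies mixing}
The form $[\cdot,\cdot]$ has different degrees of homogeneity in its two variables. Together with Lemma \ref{l:limits}$(iii)$, this forces the existence of idempotents.

\begin{lemma}\label{l:idem}
If $B\in\mathcal V_\infty$ and $By\neq0$, there is an idempotent $P\in\mathcal V_\infty$ with $0<\|Py\|_Y\leq\|By\|_Y$.
\end{lemma}

\begin{proof}
Choose $t_n\to+\infty$ with $V(t_n)\to B$ and $V(-t_n)\to B'$, and put $Q=BB'$. Taking differences $t_m-t_n$ with $m$ much larger than $n$, we find $r_k\to+\infty$ such that both $V(r_k)$ and $V(-r_k)$ tend to $Q$. By Lemma \ref{l:limits}$(iii)$, $[Qv',v]=[v',Qv]$ for all $v,v'\in Y$, and $[Qy,y]=[By,By]>0$.

Put $c_k=\|Q^ky\|_Y$. Then $c_0\geq c_1>0$, and for $k\geq1$,
\[
c_k^p=[Q^{k-1}y,Q^{k+1}y]\leq c_{k-1}c_{k+1}^{p-1},\qquad\text{so}\qquad\frac{c_{k+1}}{c_k}\geq\Big(\frac{c_k}{c_{k-1}}\Big)^{1/(p-1)}.
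\]
Since $\sum_k(p-1)^{-k}<\infty$, it follows that $c=\inf c_k>0$. Hence $[Q^{2k}y,y]=c_k^p\geq c^p$ for all $k$. The closure of $\{Q^{2k}\mid k\geq1\}$ is a compact subsemigroup of $\mathcal V_\infty$, so it contains an idempotent $P$ by Ellis' lemma. We have $[Py,y]\geq c^p$ and $\|Py\|_Y\leq\|By\|_Y$.
\end{proof}

\begin{lemma}\label{l:atom}
If $\mathcal V_\infty\neq\{0\}$, there is a recurrent $y\in Y\setminus\{0\}$ such that $Py\in\{0,y\}$ for every idempotent $P\in\mathcal V_\infty$.
\end{lemma}

\begin{proof}
Lemma \ref{l:idem} gives a non-zero idempotent $P_0\in\mathcal V_\infty$. All vectors of $P_0Y$ are recurrent, by Lemma \ref{l:limits}$(ii)$. Fix a unit vector $y_0\in P_0Y$, and a sequence $(P_j)_{j\geq1}$ that is strongly dense in the set of idempotents of $\mathcal V_\infty$. The $P_j$ commute. So there is a Boolean homomorphism $D\mapsto P_D$, from the clopen subsets of $\{0,1\}^{\N}$ to projections, that sends $\{\omega\mid\omega_j=1\}$ to $P_j$. By Lemma \ref{l:limits}$(iv)$, $\|v\|_Y^p=\sum_k\|P_{D_k}v\|_Y^p$ for every $v$ and every clopen partition $(D_k)$. In particular, $\nu(D)=\|P_Dy_0\|_Y^p$ extends to a Borel probability measure.

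Suppose that $\nu$ has no atoms. Then there are clopen sets $D_j$ whose pairwise symmetric differences have measure at least $1/3$, so $(P_{D_j}y_0)$ has no norm convergent subsequence. Passing to a subsequence, we may assume that
\[
P_{D_j}y_0\to v\ \text{ weakly},\qquad\|P_{D_j}y_0-v\|_Y\to\delta>0,\qquad\nu(D_j)\to m .
\]
The vectors $P_{D_j}y_0-v$ lie in $P_0Y$. By Lemma \ref{l:limits}$(i)$ applied to $P_0$, they have the form $\pi d_j$ with $(d_j)$ weakly null. Applying Lemma \ref{l:disjoint} to $y_0+\zeta P_{D_j}y_0$, we obtain
\[
1-m+m|1+\zeta|^p=\|y_0+\zeta v\|_Y^p+\delta^p|\zeta|^p,\qquad\zeta\in\R .
\]
So $m|1+\zeta|^p-\delta^p|\zeta|^p$ is convex in $\zeta$. But its second derivative at $\zeta=-1$ is negative, because $p>2$.

Hence $\nu$ has an atom. If $D_n$ are the cylinders shrinking to it, then $(P_{D_n}y_0)$ is a Cauchy sequence with non-zero limit $y\in P_0Y$. Clearly $P_jy\in\{0,y\}$ for every $j$, and the lemma follows by density.
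\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mixing}]
Suppose that $\mathcal V_\infty\neq\{0\}$, and take $y$ from Lemma \ref{l:atom} with $\|y\|_Y=1$. Let $t_n\to+\infty$ satisfy $\|V(t_n)y-y\|_Y<1/2$. Along a subsequence, $V(t_n)\to B$ with $By\neq0$. Lemmas \ref{l:idem} and \ref{l:atom} give $\|By\|_Y=1$, so $V(t_n)y$ converges in norm. The same conclusion holds when $t_n\to-\infty$, since $V(t)y\mapsto V(-t)y$ is an isometry of the orbit that fixes $y$.

Lemma \ref{l:Weil} now yields $v\neq0$ and $\xi\in\R$ with $V(t)v=e^{i\xi t}v$. The non-zero functional $[\cdot,v]$ satisfies $[V(t)\,\cdot,v]=e^{i\xi t}[\cdot,v]$. It does not vanish on $\pi X$, because the translates of $\pi X$ are dense in $Y$. Thus $i\xi\in\sigma_R(A)$, contrary to \eqref{eq:R}.

Therefore $V(t)\to0$ as $t\to+\infty$. By Lemma \ref{l:limits}$(iii)$, every limit point $B'$ at $-\infty$ satisfies $[B'y',B'y']=0$ for all $y'$, so $V(t)\to0$ as $t\to-\infty$ too.

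Let $F$ be a trajectory. For $y\in Y_0$, the number $\ev{F(-t)}{y(t)}$ is independent of $t$ for large $t$. By \eqref{eq:germ}, it defines a bounded functional $\Lambda$ on $Y$. Finally, $\ev{F(t)}{x}=\Lambda(V(t)\pi x)\to0$ as $|t|\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lp}]
Assume \eqref{eq:R}, and suppose that $\|T(t)x\|\not\to0$. Put $E=-i\sigma_{PF}(A,x)$. Lemma \ref{l:traj} gives a trajectory $F$ such that $u=\ev{F(\cdot)}{x}$ is non-zero and $\supp\widehat u\subseteq E$. If $X$ is a subspace of $\ell^p$ with $p>2$, then $u\in C_0(\R)$ by Theorem \ref{t:mixing}. So $E$ is not a set of uniqueness.

Now let $X$ be a quotient of $\ell^p$ with $1<p<2$. We show that $E$ is not a set of one-sided uniqueness. This is clear if $u$ vanishes at $+\infty$. Otherwise, choose $t_n\to+\infty$ such that $F_{t_n}$ converges weakly at each point to a trajectory $G$ with $\ev{G(0)}{x}\neq0$. Theorem \ref{t:mixing} applies to the adjoint semigroup on $X^*\subseteq\ell^{p/(p-1)}$. Hence each trajectory $G':\R\to X$ of that semigroup satisfies
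\[
\ev{G(0)}{G'(0)}=\lim_n\ev{F(t_n)}{G'(0)}=\lim_n\ev{F(0)}{G'(t_n)}=0 .
\]
By Lemma \ref{l:traj}$(i)$, $\|G(t)\|\to0$ as $t\to+\infty$. The non-zero function $\ev{G(\cdot)}{x}$ is a bounded pointwise limit of translates of $u$, so its Fourier transform is supported in $E$. This proves our claim, and $(i)$ follows in both cases.

For $(ii)$, use the Jacobs-de Leeuw-Glicksberg decomposition $X=X_r\oplus X_s$ into closed invariant subspaces \cite[Chapter I]{Eisner}. Orbits in $X_r$ are relatively compact, and \eqref{eq:R} holds on $X_s$. The space $X_s$ satisfies the same hypothesis as $X$. By \eqref{eq:PF}, the component $x_s$ of $x$ has $\sigma_{PF}(A,x_s)\subseteq\sigma_{PF}(A,x)$. The argument above then gives $\|T(t)x_s\|\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:groups}]
For $p>2$, apply Theorem \ref{t:mixing} to the trajectories $t\mapsto T(t)^*z$. For $p<2$, pass to the adjoint group.
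\end{proof}

\section{Semigroups on spaces of continuous functions}\label{s:C0}

Let $X=C_0(\Omega)$. Each vector lies in a separable closed $*$-subalgebra that is invariant under $\T$, and the hypotheses of Theorem \ref{t:C0} pass to this subalgebra. We may therefore assume that $X$ is separable. Put
\[
\tn{z}=\sup_{t\geq0}\|S(t)z\|,\qquad K=\{z\in X^*\mid\tn{z}\leq M\},\qquad K_0=K\setminus\{0\}.
\]
In the weak$^*$ topology, $K$ is compact and metrizable, and $S$ is a continuous semiflow on it. The set $K$ contains all point masses $\delta_\omega$. Functions on $K_0$ are extended by zero to $K$.

\begin{lemma}\label{l:lift}
There is a linear map $F\mapsto\mu_F$ from trajectories to complex Borel measures on $K_0$, with $\|\mu_F\|\leq\|F\|$, such that:
\begin{itemize}
\item[$(i)$] $F(0)=\int z\dd\mu_F(z)$ in the weak$^*$ sense;
\item[$(ii)$] $\mu_{F_h}(D)=\mu_F(S(h)^{-1}D)$ for $h\geq0$ and Borel sets $D\subseteq K_0$;
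\item[$(iii)$] $\int\psi\dd\mu_{F^f}=\int f(t)\big(\int\psi\dd\mu_{F_t}\big)\dd t$ for $f\in L^1(\R)$ and bounded Borel functions $\psi$ on $K_0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\psi\in C_0(K_0)$ put $\Psi_r(\omega)=\psi(S(r)\delta_\omega)$. Then $r\mapsto\Psi_r$ is a continuous map $[0,\infty)\to X$, bounded by $\|\psi\|_\infty$. Define
\[
\int\psi\dd\mu_F=\lim_{n\to\mathcal U}\frac1n\int_0^n\ev{F(-r)}{\Psi_r}\dd r .
\]
If $\psi(z)=\ev{z}{x}$, then $\Psi_r=T(r)x$, which gives $(i)$. Replacing $\psi$ by $\psi\circ S(h)$ replaces $\Psi_r$ by $\Psi_{r+h}$, and a change of variable gives $(ii)$.

Next, let $f$ be continuous with compact support in $[0,\infty)$, and put $\psi_f=\int f(t)\,\psi\circ S(t)\dd t\in C_0(K_0)$. By $(ii)$, the right side of $(iii)$ equals $\int\psi_f\dd\mu_F$. The left side has the same value, since
\[
\int_0^n\!\int f(t)\ev{F(-r)}{\Psi_{r+t}}\dd t\dd r=\int_0^n\ev{F^f(-r)}{\Psi_r}\dd r+O(1).
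\]
Translation and density extend $(iii)$ to $f\in L^1(\R)$. Bounded pointwise limits extend it to Borel functions $\psi$.
\end{proof}

Call a Borel set $D\subseteq K_0$ \emph{wandering} if there is $L>0$ such that $S(t)D\cap D=\varnothing$ for all $t\geq L$. The next argument is modeled on Hopf's decomposition.

\begin{lemma}\label{l:wander}
If $\sigma_{PF}(A)$ is nowhere dense in $i\R$ and $K_0$ is a countable union of wandering sets, then $\T$ is strongly stable.
\end{lemma}

\begin{proof}
Let $F$ be a trajectory, let $D$ be wandering with constant $L$, and put $v(t)=\mu_{F_t}(D)$. Each orbit spends time at most $L$ in $D$. By Lemma \ref{l:lift}$(ii)$, for every $r$,
\[
\int_{-r}^\infty|v(t)|\dd t\leq\int\!\!\int_0^\infty1_D(S(t)z)\dd t\dd|\mu_{F_{-r}}|(z)\leq L\|F\|.
\]
So $v\in L^1(\R)$, and $\widehat v$ is continuous. By Lemmas \ref{l:traj}$(ii)$ and \ref{l:lift}$(iii)$, $\widehat v$ vanishes on a dense set. Thus $v=0$ almost everywhere.

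Apply this to the intersections of the given wandering sets with the members of a countable algebra that generates the Borel sets. We obtain $\mu_{F_t}=0$, and hence $F(t)=0$, for almost every $t$. So $F=0$, and Lemma \ref{l:traj}$(i)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:C0}]
$(i)$ Let $(x_j)$ be dense in $X$. If $T(t)\to0$ weakly, then $K_0$ is the union of the wandering sets
\[
\{z\in K_0\mid|\ev{z}{x_j}|>1\text{ and }|\ev{S(t)z}{x_j}|\leq1\text{ for all }t\geq m\},\qquad j,m\in\N .
\]
So Lemma \ref{l:wander} applies.

$(ii)$ Here $M=1$. Assume that $\sigma_{PF}(A)\neq i\R$ and that $\T$ is not strongly stable. We show that \eqref{eq:R} fails. The set $\mathcal K$ of trajectories of norm at most one is convex, compact, and metrizable for pointwise weak$^*$ convergence. Since $\mathcal K\neq\{0\}$, it has an extreme point $F$ with $\|F\|=1$.

By Lemma \ref{l:lift}$(ii)$, each $\mu_{F_t}$ is carried by $\bigcap_{h\geq0}S(h)K$. By compactness, this set equals $\{G(t)\mid G\in\mathcal K\}$. The functions $G\mapsto\psi(G(t))$, with $\psi\in C_0(K_0)$ and $t\in\R$, form a dense subalgebra of $C_0(\mathcal K\setminus\{0\})$. The consistency relation in Lemma \ref{l:lift}$(ii)$ therefore gives a measure $\mu$ on $\mathcal K$ such that $\|\mu\|\leq1$ and
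\[
\int\psi(G(t))\dd\mu(G)=\int\psi\dd\mu_{F_t}.
\]
Write $\mu=\theta|\mu|$ with $|\theta|=1$. Then $F=\int\theta(G)G\dd|\mu|(G)$. Since $F$ is extreme, $|\mu|$ is a probability measure and $\theta(G)G=F$ almost everywhere. Consequently,
\begin{equation}\label{eq:hom}
\int\psi\dd\mu_{F_t}=\psi(F(t))
\end{equation}
whenever $\psi\in C(K)$ satisfies $\psi(\zeta z)=\zeta\psi(z)$ for all $\zeta$ in the unit circle $\TT$.

Take a non-zero test function $\varphi$ whose support is disjoint from $-i\sigma_{PF}(A)$. Given any $\psi\in C(K)$, apply \eqref{eq:hom} to $z\mapsto\int_{\TT}\overline\zeta\psi(\zeta z)\dd\zeta$, where $\mathrm d\zeta$ is Haar measure. Lemmas \ref{l:traj}$(ii)$ and \ref{l:lift}$(iii)$ give
\[
\int_{\R}\int_{\TT}\overline\zeta\,\widehat\varphi(t)\,\psi(\zeta F(t+r))\dd\zeta\dd t=0,\qquad r\in\R .
\]
Thus the continuous map $(\zeta,t)\mapsto\zeta F_t$ sends the non-zero measure $\overline\zeta\widehat\varphi(t)\dd\zeta\dd t$ to the zero measure on $\mathcal K$. It cannot be injective, so $F_\tau=e^{i\eta\tau}F$ for some $\tau>0$ and $\eta\in\R$. The periodic function $e^{-i\eta t}F(t)$ has a non-zero weak$^*$ Fourier coefficient. This is an eigenvector of $S$ with unimodular eigenvalues, so \eqref{eq:R} fails.
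\end{proof}

\section{Semigroups on $c_0$}\label{s:c0}

Let $X=c_0$, so that $X^*=\ell^1$. Since $\ell^1$ is separable, its norm and weak$^*$ Borel sets coincide. Theorem \ref{t:c0} rests on the following result.

\begin{proposition}\label{p:rec}
If $S$ has a non-zero recurrent vector in $\ell^1$, then $\sigma_R(A)\cap i\R\neq\varnothing$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:c0}]
Assume $(b)$. By Proposition \ref{p:rec}, $K_0$ is the union of the sets
\[
\{z\in K_0\mid\|S(t)z-z\|\geq1/m\text{ for all }t\geq m\},\qquad m\in\N .
\]
The $m$th set is a countable union of Borel sets of diameter less than $1/m$, and these are wandering. Now apply Lemma \ref{l:wander}.
\end{proof}

The rest of this section proves Proposition \ref{p:rec}. Suppose, for a contradiction, that \eqref{eq:R} holds and that $S(r_n)z_0\to z_0\neq0$ for some $r_n\to\infty$. We shall measure how fast a suitable norm can decrease within weak$^*$ orbit closures. The infimum of this rate will turn out to be finite, positive, and strictly larger than itself.

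\subsection{An invariant norm}
Let
\[
Z=\{y\in\ell^1\mid\|S(r_n)y-y\|\to0\}.
\]
This is a non-zero closed subspace, invariant under every bounded operator that commutes with $S$. The function $t\mapsto\tn{S(t)y}$ is non-increasing, so it is constant when $y\in Z$. The subspace $S(t)Z$ is closed and contains $S(r_n)Z$ for large $n$, so it equals $Z$. Thus $S$ extends to an isometric group on $(Z,\tn{\cdot})$. This group is strongly measurable by Pettis' theorem, and hence strongly continuous.

Let $\mathcal E$ be the closure of $\{S(t)\mid t\geq0\}$ for pointwise weak$^*$ convergence on $\ell^1$. It is compact and metrizable. As each $S(t)$ is weak$^*$ continuous, $\mathcal E$ is a semigroup whose elements commute with every $S(t)$. They need not commute with each other. For $y\in Z$, the set $\mathcal Ey$ is a weak$^*$ compact subset of $Z$ that contains $S(t)y$ for all $t\in\R$. If $y'\in\mathcal Ey$, then $\mathcal Ey'\subseteq\mathcal Ey$.

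The next lemma provides an invariant version of the Lipschitz weak$^*$ Kadec-Klee norms of Godefroy, Kalton, and Lancien \cite{GKL}.

\begin{lemma}\label{l:norm}
There is a weak$^*$ sequentially lower semicontinuous norm $N$ on $\ell^1$ with $\|z\|\leq N(z)\leq M\|z\|$ and $N(Uz)\leq N(z)$ for $U\in\mathcal E$, which has the following property. If $y\in Z$, $t_n\geq0$, and $S(t_n)\to U$ in $\mathcal E$, then
\begin{equation}\label{eq:KK}
\limsup_n\|S(t_n)y-Uy\|\leq M\big(N(y)-N(Uy)\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $q(z)=M^{-1}\lim_{t\to\infty}\tn{S(t)z}$, so that $q(z)\leq\|z\|$. Let $\mathcal G$ be the family of real functions $g\leq\tn{\cdot}$ on $\ell^1$ such that
\[
g(z)\leq\liminf_j\big(g(z+d_j)-q(d_j)\big)
\]
for all $z$ and all weak$^*$ null sequences $(d_j)$. The norm of $\ell^1$ belongs to $\mathcal G$, since $\|z+d_j\|-\|d_j\|\to\|z\|$. The function $N=\sup\mathcal G$ is the largest member of $\mathcal G$, and it is weak$^*$ sequentially lower semicontinuous.

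The functions $z\mapsto N(az)/|a|$, $a\neq0$, and $N\circ S(t)$ belong to $\mathcal G$. So $N$ is homogeneous and $N\circ S(t)\leq N$, whence $N\circ U\leq N$ for $U\in\mathcal E$. Next, $z'\mapsto N(z+z')-\tn{z}$ belongs to $\mathcal G$, so $N(z+z')\leq\tn{z}+N(z')$. Then $z\mapsto N(z+z')-N(z')$ belongs to $\mathcal G$, which gives the triangle inequality.

By recurrence, $N$ is constant along each orbit in $Z$. The vectors $d_n=S(t_n)y-Uy$ are weak$^*$ null and lie in $Z$, so $q(d_n)\geq\|d_n\|/M$. The defining inequality of $\mathcal G$ at $z=Uy$ now gives \eqref{eq:KK}.
\end{proof}

In the setting of \eqref{eq:KK}, the triangle inequality gives
\begin{equation}\label{eq:KK2}
\limsup_n\|S(t_n)y-y\|\leq(1+M^2)\|y-Uy\|.
\end{equation}
We next use the measures from Lemma \ref{l:lift} to show that the losses in $N$ do not accumulate when an element of $\mathcal E$ is iterated.

\begin{lemma}\label{l:iterate}
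There is $C>0$ such that $N(y)-N(U^my)\leq C\|y-Uy\|$ for all $y\in Z$, $U\in\mathcal E$, and $m\geq1$.
\end{lemma}

\begin{proof}
We may assume $Uy\neq y$. Put $\varepsilon=(2+M^2)\|y-Uy\|$. By \eqref{eq:KK2}, there are $t_n\geq0$ with $S(t_n)\to U$ and $\|S(t_n)y-y\|\leq\varepsilon$. We first find $w\in\ell^1$ such that, along a subsequence,
\begin{equation}\label{eq:w}
\|y-w\|\leq M(M+2)\varepsilon\qquad\text{and}\qquad\|S(t_n)w-Uw\|\to0 .
\end{equation}

Consider the trajectory $F(t)=S(t)y$, $t\in\R$, and put $\nu=|\mu_F|$. We have $\|\mu_{F_{t_n}}-\mu_F\|\leq M\varepsilon$. Choose a norm compact set $D\subseteq K_0$ with $\nu(K_0\setminus D)\leq\varepsilon$. By Lemma \ref{l:lift}$(ii)$,
\[
\nu(S(t_n)^{-1}D)\geq|\mu_{F_{t_n}}|(D)\geq\nu(D)-M\varepsilon .
\]
So the compact sets $D_n=D\cap S(t_n)^{-1}D$ satisfy $\nu(K_0\setminus D_n)\leq(M+2)\varepsilon$. If one of them is empty, take $w=0$. Otherwise, pass to a subsequence that converges in the Hausdorff metric to a compact set $D_\infty\subseteq D$. Then $\nu(K_0\setminus D_\infty)\leq(M+2)\varepsilon$.

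For $z\in D_\infty$, the distance from $S(t_n)z$ to $D$ tends to zero. So the sequence $(S(t_n)z)$ is relatively compact, and it converges in norm to its weak$^*$ limit $Uz$. By Lemma \ref{l:lift}$(i)$ and dominated convergence, the Bochner integral $w=\int_{D_\infty}z\dd\mu_F(z)$ satisfies \eqref{eq:w}.

Now $S(t_n)U^mw=U^mS(t_n)w\to U^{m+1}w$ in norm. By induction, every $U^mw$ lies in the norm closure of the forward orbit of $w$. Hence
\[
N(U^my)\geq\inf_{t\geq0}N(S(t)w)-N(y-w)\geq N(y)-2N(y-w),
\]
and \eqref{eq:w} completes the proof.
\end{proof}

\subsection{The rate of descent}
For $y\in Z\setminus\{0\}$ define
\[
\rho(y)=\limsup_{\substack{y'\in\mathcal Ey\setminus\{y\}\\ \|y'-y\|\to0}}\frac{N(y)-N(y')}{\|y-y'\|},\qquad\qquad\lambda=\inf_{y\in Z\setminus\{0\}}\rho(y).
\]

\begin{lemma}\label{l:rate}
The function $\rho$ is well defined, and $1/(2M^2)\leq\lambda\leq M$.
\end{lemma}

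\begin{proof}
The upper bound is clear. Let $y\in Z\setminus\{0\}$ and $\varepsilon>0$. By \eqref{eq:R} and Lemma \ref{l:Weil}, there are $t_n$ with $\tn{S(t_n)y-y}<\varepsilon$ such that $(S(t_n)y)$ has no convergent subsequence. By recurrence we may take $t_n\geq0$. We may also assume that $S(t_n)\to U$ and $\|S(t_n)y-Uy\|\to\alpha\in(0,2\varepsilon]$. For large $n$, the vector $y'=S(-t_n)Uy\in\mathcal Ey$ satisfies $\|y-y'\|\leq2M\alpha$. On the other hand, $N(y)-N(y')=N(y)-N(Uy)\geq\alpha/M$ by \eqref{eq:KK}.
\end{proof}

Let $\Pi_n$ be the projection of $\ell^1$ onto the first $n$ coordinates, and put $\kappa=\lambda/(16M)$. We show that short steps of fast descent have a fixed proportion of their mass in remote coordinates.

\begin{lemma}\label{l:tail}
Let $y\in Z$, $U_j\in\mathcal E$, $b_j=y-U_jy$, and $h_j=\|b_j\|$. Suppose that $0<h_j\to0$ and $N(y)-N(U_jy)\geq\lambda h_j/2$. Then, for every $n$,
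\[
\limsup_j\frac{\|\Pi_nb_j\|}{h_j}\leq1-\kappa .
\]
\end{lemma}

\begin{proof}
Suppose not. Along a subsequence, $\Pi_nb_j/h_j$ converges and the numbers $\|b_j-\Pi_nb_j\|/h_j$ converge to a limit smaller than $\kappa$. Discarding finitely many terms and putting $\beta=b_1/h_1$, we obtain
\begin{equation}\label{eq:beta}
N(b_j-h_j\beta)\leq2M\kappa h_j\qquad\text{for all }j .
\end{equation}
We have $\beta=Wy$, where $W=(I-U_1)/h_1$ commutes with $S$. Thus $S(t)\beta-\beta=W(S(t)y-y)$. By \eqref{eq:KK2} and weak$^*$ lower semicontinuity,
\[
\|U_j\beta-\beta\|\leq\|W\|(1+M^2)h_j\to0 .
\]
Hence $U_j^k\beta\to\beta$ for each fixed $k$. Since $y-U_j^my=\sum_{k=0}^{m-1}U_j^kb_j$, it follows from \eqref{eq:beta} that, for fixed $m$,
\begin{equation}\label{eq:beta2}
N(y-U_j^my-mh_j\beta)\leq2M\kappa mh_j+o(h_j).
\end{equation}

By convexity, $\gamma=\lim_{h\to0^+}(N(y)-N(y-h\beta))/h$ exists. The hypothesis and \eqref{eq:beta} give $\gamma\geq\lambda/2-2M\kappa$. Then \eqref{eq:beta2} yields
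\[
\liminf_j\frac{N(y)-N(U_j^my)}{h_j}\geq m(\gamma-2M\kappa)\geq\frac{m\lambda}{4}.
\]
For large $m$ this contradicts Lemma \ref{l:iterate}.
\end{proof}

We finish with an ordering argument of Bishop-Phelps type.

\begin{proof}[Proof of Proposition \ref{p:rec}]
Put $\lambda'=\lambda(1-\kappa/4)/(1-\kappa/2)$, so that $\lambda'>\lambda$. Fix $n$. For $v,v'\in Z$, write $v\preceq v'$ if $v'\in\mathcal Ev$ and
\[
N(v)-N(v')\geq\max\Big\{\frac\lambda2\|v-v'\|,\ \lambda'\|\Pi_n(v-v')\|\Big\}.
\]
This is a partial order. Every $v\neq0$ has strict successors arbitrarily close to it. Indeed, since $\rho(v)\geq\lambda$, there are $v_j\in\mathcal Ev\setminus\{v\}$ tending to $v$ with $N(v)-N(v_j)\geq\lambda(1-\kappa/4)\|v-v_j\|$. By Lemma \ref{l:tail}, $v\preceq v_j$ for large $j$.

Let $y\in Z\setminus\{0\}$ and $0<h<N(y)$, and consider the set
\[
\{v\in Z\mid y\preceq v,\ N(v)\geq N(y)-h\}.
\]
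A chain in this set is a Cauchy net, because $N$ decreases along it and is bounded below. Its limit belongs to the set and is an upper bound, since each $\mathcal Ev$ is closed. By Zorn's lemma there is a maximal element $y_n$. It is non-zero, so it has strict successors arbitrarily close to it. Maximality therefore forces
\[
N(y_n)=N(y)-h,\qquad\text{and so}\qquad\|\Pi_n(y-y_n)\|\leq h/\lambda' .
\]

Now let $n$ vary, and let $y'\in\mathcal Ey$ be the weak$^*$ limit of a subsequence of $(y_n)$. Then $\|y-y'\|\leq h/\lambda'$, and $N(y')\leq N(y)-h$ by lower semicontinuity. In particular $y'\neq y$. Letting $h\to0$, we obtain $\rho(y)\geq\lambda'$. Since $y$ was arbitrary, $\lambda\geq\lambda'$, a contradiction.
\end{proof}

\section{Examples and optimality}\label{s:ex}

We use the following observation twice. A bounded group on a non-zero space is never strongly stable, but it satisfies \eqref{eq:R} if $T(t)\to0$ weakly.

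\begin{example}\label{ex:c0}
For each non-degenerate compact interval $I$, there is a bounded $C_0$-group on $c_0$ with $\sigma(A)\subseteq iI$ and $T(t)\to0$ weakly.
\end{example}

\begin{proof}
By rescaling we may take $I=[0,1]$. Choose a real $\chi\in\D(-1,1)$ with $\sum_{j\in\Z}\chi(s-j)^2=1$, and put $\varphi_j(\xi)=\chi(\log\frac{\xi}{1-\xi}-j)$ for $0<\xi<1$. With $\delta_j=e^{-|j|}$, the function $\varphi_j$ is supported in an interval of length $O(\delta_j)$, and its $m$th derivative is $O(\delta_j^{-m})$. So for $g\in C^\infty[0,1]$ and $|k-j|\leq1$, the Fourier transform of $g\varphi_j\varphi_k$ at $s$ is $O(\|g\|_{C^2}\delta_j(1+\delta_j|s|)^{-2})$. It follows that the $2\pi$-periodic extension of $e^{it\xi}g\varphi_j\varphi_k$ has Fourier coefficients of $\ell^1$-norm $O(\|g\|_{C^2})$, uniformly in $t$, $j$, and $k$.

Identify $c_0(\Z)$ with the space of periodic distributions whose Fourier coefficients tend to zero. On $c_0(\Z;c_0(\Z))$ define
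\[
(P_gx)_j=\sum_{|k-j|\leq1}g\varphi_j\varphi_kx_k .
\]
These operators are bounded, and $P_gP_h=P_{gh}$. The range $X$ of the projection $P_1$ is infinite dimensional, so it is isomorphic to $c_0$ by Pe{\l}czy\'nski's theorem \cite[Theorem 2.a.3]{LT}. On $X$, the operators $T(t)=P_{e^{it\xi}}$ form a bounded group with generator $P_{i\xi}$. For $z\notin iI$, the resolvent is $P_{(z-i\xi)^{-1}}$. The matrix entries of $P_{e^{it\xi}}$ tend to zero by the Riemann-Lebesgue lemma, so $T(t)\to0$ weakly.
\end{proof}

\begin{example}\label{ex:l1}
For each uncountable closed set $E\subseteq\R$, there is a contraction semigroup on $\ell^1$ that satisfies \eqref{eq:R} and $\sigma(A)\cap i\R\subseteq iE$, and is not strongly stable.
\end{example}

\begin{proof}
Choose an injection $\omega\mapsto\xi_\omega$ of $\{0,1\}^{\N}$ into $E$ such that $|\xi_\omega-\xi_{\omega'}|\leq4^{-n}$ whenever the first $n\geq0$ digits agree. Index the unit vectors $e_v$ of $\ell^1$ by finite binary words, and put $\xi_v=\xi_{v00\dots}$. For $v$ of length $n$, define
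\[
Ae_v=i\xi_ve_v+2^{-n}\Big(\frac{e_{v0}+e_{v1}}2-e_v\Big).
\]
This operator is bounded and dissipative, and it is a compact perturbation of the diagonal operator with entries $i\xi_v$. For real $\xi\notin E$, the operator $i\xi-A$ is thus Fredholm of index zero. It is injective, being triangular with non-zero diagonal. So $\sigma(A)\cap i\R\subseteq iE$.

Let $\nu$ be the coin tossing measure, and let $\omega|k$ denote the first $k$ digits of $\omega$. If $A^*z=i\xi z$ with $\xi\in\R$, then $z_v=(1+i2^n(\xi-\xi_v))^{-1}(z_{v0}+z_{v1})/2$. Iterating, we bound $|z_v|$ by $\|z\|_\infty$ times the average of $\prod_{k=n}^{m}|1+i2^k(\xi-\xi_{\omega|k})|^{-1}$ over the cylinder $[v]$. As $m\to\infty$, this product tends to zero for all but at most one $\omega$. Hence $z=0$, and \eqref{eq:R} holds.

Finally, the products $g_n(\omega)=\prod_{k\geq n}(1+i2^k(\xi_\omega-\xi_{\omega|k}))^{-1}$ converge, and $0<|g_n|\leq1$. The formula $Je_v=2^n1_{[v]}g_n$ defines a non-zero contraction $J:\ell^1\to L^1(\nu)$. Since $g_{n+1}=(1+i2^n(\xi_\omega-\xi_v))g_n$ on $[v]$, we have $(JAx)(\omega)=i\xi_\omega(Jx)(\omega)$. So $\|JT(t)x\|=\|Jx\|$ for all $t\geq0$, and $\T$ is not strongly stable.
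\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Part $(i)$ follows from Theorem \ref{t:c0} and Example \ref{ex:c0}. In $(ii)$, countable sets are admissible by Theorem \ref{t:ABLV}. For uncountable $E$, use Example \ref{ex:l1} or the unitary group from the Introduction on the complemented subspace, and $e^{-t}I$ on a complement.

For $(iii)$, every copy of $\ell^2$ in $L^p(0,1)$, $p>2$, is complemented by a theorem of Kadec and Pe{\l}czy\'nski \cite{KP}. A closed subspace that contains no such copy embeds into $\ell^p$ by a theorem of Johnson and Odell \cite{JO}. Now apply $(ii)$ and Theorem \ref{t:lp}.
\end{proof}

Our last example shows that smallness in measure does not suffice in Theorem \ref{t:lp}.

\begin{example}\label{ex:Salem}
Let $2<p<\infty$. By a theorem of Salem \cite{Salem}, some compact null set $E\subset(0,1)$ carries a probability measure whose Fourier coefficients belong to $\ell^p$. The $2\pi$-periodic distributions supported in $E+2\pi\Z$ with coefficients in $\ell^p$ thus form a non-zero closed subspace $X$ of $\ell^p(\Z)$. Take $\psi\in\D(0,1)$ equal to one near $E$, and let $T(t)$ be multiplication by the periodic extension of $e^{it\xi}\psi(\xi)$. As in Example \ref{ex:c0}, this is a bounded $C_0$-group on $X$ with $\sigma(A)\subseteq iE$ and $T(t)\to0$ weakly. The adjoint group has the same properties on a quotient of $\ell^{p/(p-1)}$.
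\end{example}

\end{document}
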